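\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}

\title{An elementary proof of quadratic denominator reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schnetz's quadratic denominator reduction expresses the $c_2$-invariant of a graph at an odd prime power as a sum of Legendre symbols. Its proof depends on Knop's Chevalley-Warning-Ax theorem for double covers of affine space, which was derived from deep results on Fano varieties.

We give short, self-contained proofs of both theorems. The algebraic geometry is replaced by a telescoping sum and the pigeonhole principle. We use neither Ax's theorem nor the Gauss sums and digit-sum estimates by which it is usually proved.
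\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected graph with $N$ edges and first Betti number $h$. Multiple edges and self-loops are allowed. The graph polynomial of $G$ is
$$
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e,
$$
where $T$ runs through the spanning trees. We write $[F_1,\ldots,F_k]_q$ for the number of common zeros of $F_1,\ldots,F_k$ in affine space over the field $\FF_q$ with $q=p^r$ elements. The $c_2$-invariant of $G$ is
$$
c_2^{(q)}(G)\equiv[\Psi_G]_q/q^2\mod q,
$$
see \cite{K3}. It carries arithmetic information on the Feynman integral of $G$.

To compute it, Schnetz \cite{Sgeo} eliminates one edge variable after another. After $n$ steps this produces a polynomial ${}^n\Psi^2_G$ in $N-n$ variables (Definition \ref{defqdr}). Let $q$ be odd, and let $(F)_q$ be the sum of the Legendre symbols of all values of $F$. The main theorem of \cite{Sgeo} says that for $2h\leq N$,
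\begin{equation}\label{intro1}
c_2^{(q)}(G)\equiv(-1)^{n-1}({}^n\Psi^2_G)_q\mod q.
\end{equation}
Every elimination leaves an error term, and the difficulty is to show that it vanishes. One needs to know that a polynomial $F$ in $m$ variables satisfies
\begin{equation}\label{intro2}
(F)_q\equiv0\mod q\qquad\text{if }\deg F<2m.
\end{equation}
Modulo $p$ this follows from the classical argument of Chevalley and Warning. Modulo $q$ it is the main theorem of Knop's appendix to \cite{Sgeo}. Following a suggestion of J. Starr, Knop compactifies the double cover $y^2=F$ and places it in a family whose generic fiber is a Fano variety. He then uses the rational chain connectedness of Fano varieties and the congruences of Esnault \cite{Esnault} and Fakhruddin-Rajan \cite{FR}.

One can also deduce (\ref{intro2}) from Ax's theorem \cite{Ax}, see Remark \ref{remax}, but this only moves the difficulty. Ax's proof uses Stickelberger's theorem on Gauss sums. Wan's proof \cite{Wan}, which is described in \cite{CW} as the simplest one, is the closest predecessor of ours. Wan runs the Chevalley-Warning argument in a $p$-adic ring and expands a high power of the lifted polynomial. He bounds the valuations of the multinomial coefficients by Legendre's formula and by inequalities between digit sums (see also \cite[Section 5]{BBC}, and \cite{Ward} for a related approach in coding theory). These methods also give divisibility by higher powers of $q$, which we neither need nor prove.

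Our proof of (\ref{intro2}) estimates no coefficients. The Legendre symbol of $F$ is the product of the $r$ Frobenius conjugates of $F^{(p-1)/2}$. We lift each conjugate and write it as a telescoping sum whose $i$th term is divisible by $p^i$. This term reaches $i$ steps back on the circle $\ZZ/r\ZZ$ of conjugates. A product of such terms vanishes modulo $q$ unless it uses fewer than $r$ steps in total. In that case the circle can be cut at an unused step, and the Chevalley-Warning argument applies unchanged.

The ingredients of this argument are known. We take the idea of lifting the Chevalley-Warning argument from \cite{Wan}. Factoring a character over Frobenius conjugates goes back to Dwork \cite{Dwork}. The telescoping sum is a form of the addition of Witt vectors, whose degrees are exploited in \cite{CW}. We have not seen them combined with the cutting argument before.

In Sections \ref{sectdp} and \ref{sectc2} we prove the case $n=3$ of (\ref{intro1}). This case is due to Brown and Schnetz \cite{K3} and is quoted in \cite{Sgeo}. We derive it by linear algebra, so that Ax's theorem does not enter through \cite{K3} either. Section \ref{sectls} contains the proof of (\ref{intro2}) and can be read on its own. In Sections \ref{sectqdr} and \ref{sectpf} we state and prove (\ref{intro1}). The statement in \cite{Sgeo} needs a small correction, because it fails for some graphs with only three vertices (Remark \ref{remsmall}). We prove it for all other numbers of vertices.

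Throughout, $\deg$ is the total degree and $\deg0=-\infty$.

\section{Dodgson polynomials}\label{sectdp}
Label the edges of $G$ by $1,\ldots,N$ and orient them. Let $E_G$ be the signed incidence matrix with the row of one vertex removed. It has $N-h$ rows and $N$ columns. By the matrix tree theorem (see \cite{Bperiods,K3}),
$$
\Psi_G=\pm\det L,\qquad L=\begin{pmatrix}\operatorname{diag}(\alpha_1,\ldots,\alpha_N)&E_G^T\\E_G&0\end{pmatrix}.
$$

\begin{defn}[\cite{Bperiods}]
Let $I,J,K$ be sets of edges with $|I|=|J|$. Delete the rows $I$ and the columns $J$ from $L$ and set $\alpha_e=0$ for $e\in K$. The determinant of the resulting matrix is the Dodgson polynomial $\Psi^{I,J}_K$.
\end{defn}
Empty indices are dropped. We regard $\Psi^{I,J}_K$ as a polynomial in the $\alpha_e$ with $e\notin I\cup J\cup K$. Only its zeros and its square will be used, so sign conventions play no role.

\begin{lem}\label{lemdet}
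Over any field, $\Psi^{I,J}_K$ is zero or a non-zero constant times $\det M$, where $M$ is a square matrix of size $h-|I|$ whose entries are linear forms. For $I=J$ one can take $M=\sum_{e\notin I\cup K}\alpha_ev_ev_e^T$ with constant vectors $v_e$.
\end{lem}
\begin{proof}
Let $E_I$ be $E_G$ without the columns $I$. Then
$$
\Psi^{I,J}_K=\det\begin{pmatrix}X&E_I^T\\E_J&0\end{pmatrix}
$$
for a matrix $X$ of linear forms. This vanishes unless $E_I$ and $E_J$ have rank $N-h$. If they do, choose constant invertible matrices $S,T$ with $E_IS=E_JT=(0\;\,\mathbf{1}_{N-h})$. We can take for $M$ the upper left block of size $h-|I|$ in $S^TXT$. If $I=J$, then $X$ is diagonal and we choose $S=T$.
\end{proof}

\begin{lem}\label{lemker}
Let $M$ be a $k\times k$ matrix of linear forms in $m$ variables over $\FF_q$. Then $[\det M]_q$ is divisible
\begin{enumerate}
\item by $q$ if $m>k$,
\item by $q^2$ if $m>2k$ and $m\geq k+2$,
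\item by $q^3$ if $m>2k$, $m\geq k+3$, and $M$ is symmetric.
\end{enumerate}
\end{lem}
\begin{proof}
We use the first terms of M\"obius inversion for subspaces. A vector space of dimension $d\geq1$ has $\ell_1$ lines and $\ell_2$ planes through the origin, where
$$
\ell_1=1+q+\cdots+q^{d-1},\qquad\ell_2=\frac{(q^d-1)(q^{d-1}-1)}{(q^2-1)(q-1)}.
$$
We have $\ell_1-q\ell_2\equiv1\bmod q^3$. For $d\leq2$ this is an equality, and for $d\geq3$ it follows from $\ell_2\equiv1+q\bmod q^2$. Apply this to each non-zero kernel of $M(\alpha)$ and sum over $\alpha$. With $Z_W=\{\alpha\in\FF_q^m:M(\alpha)W=0\}$ for $W\subseteq\FF_q^k$ we get
$$
[\det M]_q\equiv\sum_{\dim W=1}|Z_W|-q\sum_{\dim W=2}|Z_W|\mod q^3.
$$
The linear space $Z_W$ has codimension $\leq k$ for a line and $\leq2k$ for a plane $\langle u,w\rangle$. For symmetric $M$ the relation $u^TMw=w^TMu$ lowers the second bound to $2k-1$. All three statements follow.
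\end{proof}

\section{The $c_2$-invariant}\label{sectc2}
We eliminate the first three edges as in \cite{K3} and remove the error terms with Lemma \ref{lemker}.

\begin{lem}[cf.\ Corollary 28 and Theorem 29 in \cite{K3}]\label{lembase}
Let $G$ be connected with at least four vertices and $2h\leq N$. Put $U=\Psi^{13,23}$ and $V=\Psi^{1,2}_3$, and let $\nu$ be the number of points of $\FF_q^{N-3}$ at which $UV\neq0$. Then
$$
[\Psi_G]_q\equiv q^2\nu\mod q^3.
$$
If $2h<N$, then both sides vanish modulo $q^3$.
\end{lem}
\begin{proof}
The graph has $N-h+1$ vertices, so $N\geq h+3$. If $2h<N$, then $q^3$ divides $[\Psi_G]_q$ by Lemmas \ref{lemdet} and \ref{lemker} (3). Moreover, $UV$ is zero or a multiple of a determinant of size $2h-3<N-3$. So $q$ divides $\nu$ by Lemma \ref{lemker} (1).

Now let $N=2h$, so that $h\geq3$. Lemmas \ref{lemdet} and \ref{lemker} (with $M=0$ for a vanishing polynomial) give
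\begin{equation}\label{small}
q^3\mid[\Psi^{1,1}]_q,\,[\Psi^{2,2}]_q,\,[\Psi^{12,12}]_q,\qquad q^2\mid[U]_q,\qquad q\mid[V]_q.
\end{equation}
Write $\det L=a\alpha_1\alpha_2+b\alpha_1+c\alpha_2+d$. Then $\Psi^{1,1}=a\alpha_2+b$, $\Psi^{2,2}=a\alpha_1+c$, and $\Psi^{12,12}=a$. The Desnanot-Jacobi identity for the symmetric matrix $L$ reads
$$
(\Psi^{1,2})^2=\Psi^{1,1}\Psi^{2,2}-\Psi^{12,12}\det L=bc-ad.
$$
Fix $\alpha_3,\ldots,\alpha_N\in\FF_q$. Let $\varepsilon$ and $\varepsilon'$ be the indicators of $bc=ad$ and of $a=b=c=d=0$. The numbers of zeros in the remaining variables are
$$
\begin{array}{l|ccc}
&\Psi_G&\Psi^{1,1}\text{ and }\Psi^{2,2}\text{ (added)}&\Psi^{12,12}\\\hline
a\neq0&q-1+q\varepsilon&2&0\\
a=0,\ (b,c)\neq(0,0)&q&q\varepsilon&1\\
a=b=c=0&q^2\varepsilon'&2q&1
\end{array}
$$
Every row has the sum $q+1+q\varepsilon+q^2\varepsilon'$. Summing over $\alpha_3,\ldots,\alpha_N$ and using (\ref{small}) we obtain
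\begin{equation}\label{two}
[\Psi_G]_q\equiv q[\Psi^{1,2}]_q+q^2[a,b,c,d]_q\mod q^3.
\end{equation}

To remove the last term, write the matrix of Lemma \ref{lemdet} for $\det L$ as $M=M_0+\alpha_1v_1v_1^T+\alpha_2v_2v_2^T$. For fixed $\alpha_3,\ldots,\alpha_N$ we claim that $a=b=c=d=0$ if and only if
$$
Y=\{x\in\FF_q^h:M_0x=0,\ v_1^Tx=v_2^Tx=0\}
$$
is non-zero. A non-zero vector in $Y$ makes $\det M$ vanish identically. Conversely, let $Mx=0$ for some $x\neq0$ over $\FF_q(\alpha_1,\alpha_2)$. By symmetry $0=x^T\partial_{\alpha_i}(Mx)=(v_i^Tx)^2$ for $i=1,2$. So the linear equations of $Y$ have a non-zero solution over an extension field, and hence over $\FF_q$.

Therefore $[a,b,c,d]_q$ is congruent modulo $q$ to the number of pairs of a point $(\alpha_3,\ldots,\alpha_N)$ and a line in $Y$. A fixed line with $v_1^Tx=v_2^Tx=0$ imposes $h<N-2$ homogeneous linear equations on the point. Thus $q$ divides $[a,b,c,d]_q$.

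Finally, $\Psi^{1,2}=U\alpha_3+V$, and (\ref{small}) gives
\begin{align*}
[\Psi^{1,2}]_q&=q^{N-3}-[U]_q+q[U,V]_q\equiv q[U,V]_q\mod q^2,\\
\nu&=q^{N-3}-[U]_q-[V]_q+[U,V]_q\equiv[U,V]_q\mod q.
\end{align*}
Substitution into (\ref{two}) proves the lemma.
\end{proof}

\section{The Legendre symbol for $\FF_q$}\label{sectls}
\begin{defn}
Let $q$ be odd. The Legendre symbol of $a\in\FF_q$ is the integer $\chi(a)=|\{y\in\FF_q:y^2=a\}|-1$. For a polynomial $F$ in $m$ variables we put $(F)_q=\sum_{x\in\FF_q^m}\chi(F(x))$.
\end{defn}
By Euler's criterion the image of $\chi(a)$ in $\FF_q$ is $a^{(q-1)/2}$. In particular, $\chi$ is multiplicative.

\begin{thm}[Knop, appendix to \cite{Sgeo}]\label{thmknop}
Let $q=p^r$ be odd, let $m\geq1$, and let $F\in\FF_q[x_1,\ldots,x_m]$ have degree $<2m$. Then $q$ divides $(F)_q$. Equivalently, $q$ divides the number $q^m+(F)_q$ of solutions of $y^2=F(x)$.
\end{thm}

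We calculate in the ring $R=(\ZZ/q\ZZ)[t]/(\mu)$, where $\mu$ is monic of degree $r$ and irreducible modulo $p$. It contains $\ZZ/q\ZZ$, and $R/pR=\FF_q$. Elements outside $pR$ are units, since $p$ is nilpotent. By the binomial theorem and induction on $i\geq1$,
\begin{equation}\label{power}
b\equiv c\bmod p\quad\Longrightarrow\quad b^{p^{i-1}}\equiv c^{p^{i-1}}\bmod p^i.
\end{equation}
Hence, if $b\in R$ lifts $a\in\FF_q$, then $\tau(a)=b^q$ depends only on $a$. This is the Teichm\"uller lift. It is multiplicative, it reduces to $a$ modulo $p$, and it maps $0,1,-1$ to $0,1,-1$.

\begin{lem}[Chevalley-Warning]\label{lemcw}
If $P\in R[y_1,\ldots,y_m]$ has degree $<m(q-1)$, then $\sum_{x\in\FF_q^m}P(\tau(x_1),\ldots,\tau(x_m))=0$.
\end{lem}
\begin{proof}
In each monomial some variable has an exponent $k<q-1$. So it suffices to show that $S=\sum_{a\in\FF_q}\tau(a)^k$ vanishes. For $k=0$ we have $S=q=0$. Otherwise choose $c\in\FF_q^\times$ with $c^k\neq1$. The substitution $a\mapsto ca$ gives $(\tau(c)^k-1)S=0$, and the first factor is a unit.
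\end{proof}

\begin{proof}[Proof of Theorem \ref{thmknop}]
The polynomial $g=F^{(p-1)/2}$ has degree $d<m(p-1)$. By Euler's criterion we have the following identity of functions $\FF_q^m\to R$,
\begin{equation}\label{norm}
\chi(F)=\prod_{j\in\ZZ/r\ZZ}\tau\big(g^{p^j}\big).
\end{equation}
Write $g=\sum_uc_ux^u$ and lift each conjugate of $g$ term by term,
$$
g_j(x)=\sum_u\tau\big((c_ux^u)^{p^j}\big),\qquad j\in\ZZ/r\ZZ.
$$
Then $g_j$ reduces to $g^{p^j}$ modulo $p$. Hence $g_j^q=\tau(g^{p^j})$ and $g_{j-1}^p\equiv g_j\bmod p$. Because $g_{j-r}=g_j$ we have the telescoping sum
$$
\tau\big(g^{p^j}\big)=\sum_{i=0}^r\delta_{j,i},\qquad\text{where }\delta_{j,0}=g_j\text{ and }\delta_{j,i}=g_{j-i}^{p^i}-g_{j-i+1}^{p^{i-1}}\text{ for }i\geq1.
$$
By (\ref{power}), the values of $\delta_{j,i}$ are divisible by $p^i$.

Expanding (\ref{norm}) writes $\chi(F)$ as a sum of products $T=\prod_j\delta_{j,i_j}$. We show that $\sum_xT(x)=0$ for each of them. If $\sum_ji_j\geq r$, then $T=0$. Otherwise the arcs
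$$
\{j-i_j+1,\ldots,j\}\subseteq\ZZ/r\ZZ,
$$
which have $i_j$ elements, do not cover $\ZZ/r\ZZ$. Choose $s\in\{0,\ldots,r-1\}$ outside all arcs and represent the indices $j$ by $s,\ldots,s+r-1$. Then $j-i_j\geq s$ for every $j$.

Put $y_\ell=\tau(x_\ell^{p^s})$ for $\ell=1,\ldots,m$. For every integer $k\geq s$,
$$
g_k=\sum_u\tau\big(c_u^{p^k}\big)\,y^{p^{k-s}u}
$$
is a polynomial in $y$ of degree $\leq p^{k-s}d$. Therefore $\delta_{j,i_j}$ is a polynomial in $y$ of degree $\leq p^{j-s}d$, and $T$ is one of degree at most
$$
(1+p+\cdots+p^{r-1})\,d<m(q-1).
$$
Since $a\mapsto a^{p^s}$ permutes $\FF_q$, Lemma \ref{lemcw} gives $\sum_xT(x)=0$. So the integer $(F)_q$ is zero in $\ZZ/q\ZZ\subseteq R$.
\end{proof}

\begin{ex}
For $q=p^2$ the expansion in the proof adds up to
$$
\chi(F)=g_0^{p+1}+g_1^{p+1}-g_0g_1.
$$
The first and the last term have degree $\leq(p+1)d$ in the $\tau(x_\ell)$. The middle term has degree $\leq(p+1)d$ in the $\tau(x_\ell^p)$.
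\end{ex}

\begin{remark}\label{remax}
With $g=F^{p-1}$ the product in (\ref{norm}) is the indicator of $F\neq0$, also for $p=2$. The same proof then gives Ax's theorem that $q$ divides $[F]_q$ if $\deg F<m$.

Conversely, Theorem \ref{thmknop} follows from Ax's theorem for the polynomial $(z_1\cdots z_{2m-1})^2-F(u_1w_1,\ldots,u_mw_m)$, which has degree $4m-2$ in $4m-1$ variables. Indeed, every fiber of the product map $\FF_q^k\to\FF_q$ has $(-1)^{k-1}$ elements modulo $q$. We make no use of this.
\end{remark}

\section{Quadratic denominator reduction}\label{sectqdr}
\begin{defn}[Definition 34 in \cite{Sgeo}]\label{defqdr}
A polynomial $P$ reduces to $P'$ with respect to the variable $\alpha$ if
\begin{align}
P&=(A\alpha^2+B\alpha+C)^2,&P'&=B^2-4AC,\quad\text{or}\label{case1}\\
P&=(D\alpha^2+E\alpha+F)(H\alpha+J)^2,&P'&=DJ^2-EHJ+FH^2,\label{case2}
\end{align}
where the coefficients are integer polynomials in the other variables.

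For a graph $G$ with $N\geq3$ ordered edges put ${}^3\Psi^2_G=(\Psi^{13,23}\Psi^{1,2}_3)^2$. If $n<N$ and ${}^n\Psi^2_G$ reduces with respect to $\alpha_{n+1}$, we denote the result by ${}^{n+1}\Psi^2_G$. Otherwise the sequence ends.
\end{defn}

\begin{thm}[Theorem 36 in \cite{Sgeo}]\label{thmqdr}
Let $G$ be a connected graph with at least four vertices and $2h\leq N$. For every odd prime power $q$ and every $n$ for which ${}^n\Psi^2_G$ is defined,
$$
c_2^{(q)}(G)\equiv(-1)^{n-1}({}^n\Psi^2_G)_q\mod q.
$$
If $2h<N$, then $c_2^{(q)}(G)\equiv0\bmod q$.
\end{thm}

\begin{remark}\label{remsmall}
In place of four vertices, \cite{Sgeo} assumes $N\geq3$ for the first statement and $N\geq4$ for the second. Since $2h<N$ and $N\geq4$ force at least four vertices, the second statement is fully covered.

For the first statement the only additional graphs are those with three vertices, which have $(N,h)=(3,1)$ or $(4,2)$. There are counter-examples of both sizes. The triangle has $[\Psi_G]_q=q^2$, so $c_2^{(q)}\equiv1$. A path with edges $1,2$ and two self-loops $3,4$ has $\Psi_G=\alpha_3\alpha_4$, so $c_2^{(q)}\equiv-1$. In both graphs the rank of $E_G$ drops when the columns $2,3$ are removed. Hence ${}^3\Psi^2_G=0$, and the formula would give $c_2^{(q)}\equiv0$.
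\end{remark}

\section{Proof of Theorem \ref{thmqdr}}\label{sectpf}
The one-variable sums in Section 7 of \cite{Sgeo} combine into a single formula, which holds for all values of the coefficients.

\begin{lem}\label{lemstep}
Let $q$ be odd and let $P,P'$ be as in (\ref{case1}) or (\ref{case2}) with coefficients in $\FF_q$. Let $P_4$ be the coefficient of $\alpha^4$ in $P$. Then
$$
(P)_q\equiv-\chi(P')-\chi(P_4)\mod q.
$$
\end{lem}
\begin{proof}
In case (\ref{case1}), $(P)_q$ is $q$ minus the number of roots of $A\alpha^2+B\alpha+C$. This number is $1+\chi(P')$ if $A\neq0$. It is congruent to $\chi(B^2)$ modulo $q$ if $A=0$.

In case (\ref{case2}), put $Q=D\alpha^2+E\alpha+F$. We have the classical congruence $(Q)_q\equiv-\chi(D)\bmod q$. Indeed, for $D=0$ the sum is $0$ or $q\chi(F)$. For $D\neq0$ complete the square, $Q=D(\beta^2+c)$. Then $q+(\beta^2+c)_q$ counts the solutions of $(y-\beta)(y+\beta)=c$, of which there are $q-1$ or $2q-1$.

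If $H=0$, then $P_4=0$ and $(P)_q=\chi(J^2)(Q)_q\equiv-\chi(P')$. If $H\neq0$, then $(P)_q=(Q)_q-\chi(Q(-J/H))$. The claim follows from $P_4=H^2D$ and $P'=H^2Q(-J/H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmqdr}]
The number $\nu$ in Lemma \ref{lembase} is $({}^3\Psi^2_G)_q$. So that lemma shows that $c_2^{(q)}(G)$ is defined, and it gives the case $n=3$ and the last statement.

Consider all polynomials over $\FF_q$. By Lemma \ref{lemdet}, ${}^3\Psi^2_G$ has degree at most $4h-6\leq2(N-3)$. In (\ref{case1}) and (\ref{case2}) each summand of $P'$ has degree $\leq\deg P-2$. Hence $\deg{}^n\Psi^2_G\leq2(N-n)$ for all $n$.

Let $P={}^n\Psi^2_G$ reduce to $P'={}^{n+1}\Psi^2_G$, and let $P_4$ be the coefficient of $\alpha_{n+1}^4$ in $P$. Summing Lemma \ref{lemstep} over the other $m=N-n-1$ variables gives
$$
(P)_q\equiv-(P')_q-(P_4)_q\mod q.
$$
We have $\deg P_4\leq\deg P-4\leq2m-2$. If $m=0$, then $P_4=0$. Otherwise $q$ divides $(P_4)_q$ by Theorem \ref{thmknop}. Thus $(P')_q\equiv-(P)_q\bmod q$, and the theorem follows by induction on $n$.
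\end{proof}

\end{document}
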